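\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{1}
\title[Schwartz equivalence in arbitrary o-minimal structures]{Schwartz equivalence of manifolds definable in arbitrary o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two open subsets of $\bR^n$ that are definable in o-minimal structures are Schwartz equivalent as soon as they are diffeomorphic. The structures need not be polynomially bounded. The same holds for all definable manifolds with tempered transition maps, and in particular for Nash manifolds. For open sets this property characterizes the expansions of the real field whose open core is o-minimal. The main tool is a substitute for \L ojasiewicz's inequality that is valid in every o-minimal structure. We also show that the equivalence cannot in general be chosen definable, which disproves two conjectures of Shaviv.
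\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Schwartz function on an open set $U\subset\bR^n$ is a smooth function that decays, with all its derivatives, faster than every power of the distance to the boundary and of $1/|x|$. The space $\cS(U)$ of these functions is defined in metric terms, and a diffeomorphism such as $\exp:\bR\to\bR_{>0}$ does not preserve it. Schwartz spaces on manifolds are therefore defined with the help of some additional structure. This was done for Nash manifolds by du Cloux \cite{dC} and by Aizenbud and Gourevitch \cite{AG}, and for manifolds definable in polynomially bounded o-minimal structures by Shaviv \cite{Sha}. These theories rest on \L ojasiewicz's inequality. Shaviv showed that in every other o-minimal structure there are definable diffeomorphisms that do not preserve the Schwartz space, and definable covers with no tempered partition of unity \cite[Section 8]{Sha}.

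In this paper we determine how much of the additional structure the Schwartz space remembers. It remembers only the smooth manifold. This remains true without polynomial boundedness, where the Schwartz space turns out to be well defined up to isotopy.

\medskip

{\bf Motivation.} A diffeomorphism $\nu:U\to V$ is a \emph{Schwartz equivalence} if $\nu^*$ is an isomorphism of $\cS(V)$ onto $\cS(U)$. It then also identifies the tempered functions and the tempered distributions. Shaviv asked whether diffeomorphic open sets are always Schwartz equivalent \cite[Question C.6]{Sha}. For definable sets he conjectured that a diffeomorphism can always be replaced by a definable one \cite[Conjectures B.1 and B.2]{Sha}, which would answer the question in the polynomially bounded case.

Prywes and Shaviv \cite{PS} showed that for arbitrary open sets the answer is negative. They also proved that quasidiscs, and certain planar domains with exponential cusps, are Schwartz equivalent to the disc. Further positive cases, such as semi-algebraic planar domains, come from Shiota's classification of Nash manifolds \cite{Shi}, whenever it provides a Nash diffeomorphism. We settle the question for all definable sets.

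\subsection{Theorem}\label{thm-intro}
Let $U,V\subset\bR^n$ be open sets, each definable in some o-minimal structure. Then every diffeomorphism $U\to V$ is isotopic to a Schwartz equivalence $\nu$. If $U$ and $V$ are bounded, then $\nu$ may be chosen such that
$$\dist(\nu(x),\partial V)\leq C\dist(x,\partial U)^{1/k},\qquad |D^r\nu(x)|\leq C_r\dist(x,\partial U)^{-kr}$$
for all $r\geq1$, and likewise for $\nu^{-1}$, where $k$ depends only on $n$.

\medskip

{\bf The basic ideas.} We need polynomial estimates in a setting where definable functions may grow exponentially. They come from the following fact. Up to an error $\eps$, each member of a definable family of subsets of a cube is the image of one of \emph{finitely many} cubical complexes, under a diffeomorphism whose derivatives, and those of its inverse, are polynomial in $1/\eps$. As in Valette's Lipschitz triangulations \cite{Va}, we interpolate between an ordered list of Lipschitz graphs. Valette's bi-Lipschitz triviality theorem requires polynomial boundedness. Here the error $\eps$ allows us to thicken every part that is too thin, and no growth assumption is needed.

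It follows that if one definable set can be moved off another with a margin $\eps$, then this can be done at a cost polynomial in $1/\eps$. Together with Kurdyka's bound on the length of gradient trajectories \cite{Ku}, this lets us compress the set $\{\dist(\cdot,\partial U)\geq t\}$ into a fixed compact set, at a cost polynomial in $1/t$. Finally, we run the classical engulfing argument of Brown \cite{Br} and Stallings \cite{Sta} along a very sparse sequence of scales. This turns any collar at infinity into one with polynomial bounds.

\medskip

{\bf Main results.} We call a definable manifold \emph{moderate} if its transition maps satisfy polynomial bounds (Definition \ref{def-moderate}). All definable open subsets of $\bR^n$ are moderate, and so are all manifolds definable in polynomially bounded structures. We prove the following.
\begin{enumerate}
\item {\bf Classification} (Theorem \ref{thm-main}). Every diffeomorphism between moderate manifolds is isotopic to a Schwartz equivalence.
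\item {\bf Schwartz spaces in every o-minimal structure} (Corollaries \ref{cor-algebraic} and \ref{cor-groups}). Every moderate manifold is Schwartz equivalent to a non-singular real algebraic set. Every definable manifold carries a Schwartz space of this kind, unique up to isotopy. The diffeomorphisms preserving this space form a group that is weakly homotopy equivalent to the full diffeomorphism group.
\item {\bf Polynomial cubulation} (Theorem \ref{thm-cube}). The approximation by cubical complexes described above holds in every o-minimal structure, with an exponent that depends only on the dimension.
\item {\bf Sharpness} (Theorem \ref{thm-sharp}). In an expansion of the real field, diffeomorphic definable open sets are always Schwartz equivalent if and only if the definable open sets generate an o-minimal structure.
\item {\bf Non-definability} (Theorem \ref{thm-counter}). For every $n\geq5$ there are diffeomorphic open semi-algebraic subsets of $\bR^n$ that are not definably diffeomorphic in any o-minimal structure. Thus both of Shaviv's conjectures are false.
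\end{enumerate}
Result (5) is an application of classical differential topology. It shows that (1) cannot be obtained from definable diffeomorphisms, even for semi-algebraic sets.

\medskip

{\bf Structure of this paper.} {\bf Section \ref{sec-prelim}} collects the preliminaries, and {\bf Section \ref{sec-moderate}} introduces moderate manifolds and their Schwartz spaces. The cubulation theorem is proved in {\bf Section \ref{sec-cube}} and is used in {\bf Section \ref{sec-compress}} to construct the compressions. {\bf Section \ref{sec-main}} contains the proofs of (1), (2) and Theorem \ref{thm-intro}. We prove (4) in {\bf Section \ref{sec-sharp}} and (5) in {\bf Appendix \ref{app}}.

\medskip

{\bf Conventions and Notations.} Structures are expansions of the real field, and parameters are allowed in definitions. Outside Section \ref{sec-sharp} all structures are o-minimal. Manifolds are Hausdorff, and manifolds and diffeomorphisms are of class $C^\infty$. A map is not assumed to be definable unless we say so. We write $|D^r\varphi|$ for the operator norm of the $r$-th derivative, and $A^\eps$ for the open $\eps$-neighborhood of $A\subset\bR^n$. The constants $C,C_r$ may change from line to line.

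\section{Preliminaries}\label{sec-prelim}

We use freely the basic facts of o-minimality: monotonicity, cell decomposition, definable choice and curve selection \cite{vdD}. We also need the following three results.

\subsection{Theorem (quasi-convex decomposition with parameters, {\cite[Section 1]{KP}})}\label{thm-KP}
Let $(X_a)$ be a definable family of subsets of $\bR^d$. There are a constant $b\geq1$ and finitely many definable families $(X_{a,i})$ such that, for every $a$, the sets $X_{a,i}$ partition $X_a$, and any two points $x,z\in X_{a,i}$ are joined in $X_{a,i}$ by a path of length at most $b|x-z|$.

\subsection{Theorem (definable approximation, \cite{Th})}\label{thm-approx}
Let $f$ and $e>0$ be continuous definable functions on an open subset of $\bR^n$. There is a definable $C^1$ function $\tilde f$ with $|\tilde f-f|<e$.

\subsection{Theorem (regularized distance, {\cite[Chapter VI, \S2]{Ste}})}\label{thm-stein}
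Let $O\subsetneq\bR^n$ be open and let $\delta=\dist(\cdot,\bR^n\setminus O)$. There is a smooth function $d$ on $O$ with $\delta/C\leq d\leq C\delta$ and $|D^rd|\leq C_r\delta^{1-r}$ for all $r$.

\subsection{The size of a diffeomorphism}\label{size}
Let $\varphi$ be a diffeomorphism between open subsets of $\bR^n$, and let $r\geq1$. We denote by $\Lambda_r(\varphi,x)$ the least $\lambda\geq1$ such that
$$|D^j\varphi(x)|\leq j!\,\lambda^j\quad\text{and}\quad|D^j\varphi^{-1}(\varphi(x))|\leq j!\,\lambda^j\qquad(1\leq j\leq r),$$
and we set $\Lambda_r(\varphi)=\sup_x\Lambda_r(\varphi,x)$. Then
\begin{equation}\label{eq-comp}
\Lambda_r(\psi\circ\varphi,x)\leq2\,\Lambda_r(\psi,\varphi(x))\,\Lambda_r(\varphi,x).
\end{equation}
Indeed, by Fa\`a di Bruno's formula it is enough to compose the majorants $\frac{\lambda z}{1-\lambda z}$ and $\frac{\mu z}{1-\mu z}$. The result is $\frac{\lambda\mu z}{1-\lambda(1+\mu)z}$, whose $j$-th coefficient is at most $(2\lambda\mu)^j$.

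Moreover, if $\lambda\geq1$, $|D\varphi^{-1}|\leq C\lambda$ and $|D^j\varphi|\leq C_j\lambda^j$ for all $j\geq1$, then
\begin{equation}\label{eq-inv}
\Lambda_r(\varphi)\leq C_r\lambda^4.
\end{equation}
Indeed, differentiating $\varphi\circ\varphi^{-1}=\mathrm{Id}$ gives $|D^j\varphi^{-1}|\leq C_j\lambda^{4j-3}$ by induction on $j$.

\section{Schwartz functions on moderate manifolds}\label{sec-moderate}

A \emph{definable manifold} is a manifold $M$ with a given finite atlas $\{(U_i,g_i)\}_{i=1}^m$ whose chart images and transition maps are definable in an o-minimal structure. Applying $x\mapsto\frac12(1+x/\sqrt{1+x^2})$ to each coordinate gives a Nash diffeomorphism $\bR^n\to(0,1)^n$. It preserves Schwartz functions and flatness at a point, so it identifies the Schwartz space of any open set with that of its image. We therefore always assume that $g_i(U_i)\subset(0,1)^n$.

Set $\delta_i(x)=\dist(g_i(x),\bR^n\setminus g_i(U_i))$ for $x\in U_i$, and $\delta_i=0$ outside $U_i$. Set also
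$$\rho=\max_i\delta_i,\qquad q_i=\max(\delta_i/\rho,\,1/2).$$
For $t>0$ the sets $\{\delta_i\geq t\}$ and $\{\rho\geq t\}$ are compact. The functions $\delta_i,\rho,q_i$ are continuous and definable, $0<\rho\leq1/2$, and $\max_iq_i=1$ everywhere.

\subsection{Definition}\label{def-moderate}
A definable manifold $M$ is \emph{moderate} if for every $r\geq1$ there is $k\geq0$ such that
$$|D^r(g_j\circ g_i^{-1})(g_i(x))|\leq\min(\delta_i(x),\delta_j(x))^{-k}$$
for all $i,j$ and all $x\in U_i\cap U_j$. In this case we define $\cS(M)$ as in \cite[Definition 6.2]{Sha}. It consists of the sums of extensions by zero of functions $s_i\circ g_i$ with $s_i\in\cS(g_i(U_i))$, and carries the quotient Fr\'echet topology.

\subsection{Examples}\label{examples}
\begin{enumerate}
\item A definable open set $U\subset\bR^n$, with one chart, is moderate, and $\cS(U)$ is its usual Schwartz space.
\item Every manifold definable in a polynomially bounded structure is moderate. Indeed, the supremum of $|D^r(g_j\circ g_i^{-1})|$ over the compact set $\{\delta_i\geq t,\ \delta_j\geq t\}$ is a monotone definable function of $t$, so it is bounded by a power of $1/t$. For Nash manifolds $\cS(M)$ is the space of \cite{dC,AG}; see \cite[Appendix D]{Sha}.
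\item An open subset of a moderate manifold that is definable in an o-minimal expansion of the structure is moderate, since restricting the atlas only decreases the $\delta_i$.
\end{enumerate}

\subsection{Preferred charts and cutoff functions}\label{cutoffs}
The \emph{preferred chart} at $x\in M$ is $g_i$, where $i$ is the least index with $\delta_i(x)=\rho(x)$. Unless stated otherwise, derivatives at a point are computed in its preferred chart. For a diffeomorphism $\varphi$ we use the preferred charts at $x$ and at $\varphi(x)$. This defines $\Lambda_r(\varphi,x)$ on manifolds, and \eqref{eq-comp} remains valid.

Suppose that $d_i$ are smooth functions on $U_i$ with $\delta_i/C\leq d_i\leq C\delta_i$, extended by zero. Let $\theta:\bR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
$$\chi_i=\prod_{j\neq i}\theta(d_j/d_i)\ \text{ on }U_i,\qquad\chi_i=0\ \text{ elsewhere}.$$
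Then $\chi_i$ is smooth on $M$, $\delta_i\geq\rho/C$ on its support, and $\sum_i\chi_i\geq1$. If instead the $d_i$ and $\theta$ are definable and $C^1$, then so are the $\chi_i$.

\subsection{Lemma}\label{lem-describe}
A smooth function $f$ on a moderate manifold $M$ lies in $\cS(M)$ if and only if $|D^rf|=O(\rho^k)$ for all $r,k\geq0$.

\medskip

Proof: Let $s\in\cS(g_i(U_i))$. By Taylor's formula, its derivatives are $O(\delta_i^k)$ for every $k$. Passing to another chart $g_j$ costs a fixed power of $1/\min(\delta_i,\delta_j)$. Hence all derivatives of $s\circ g_i$ tend to zero at $\partial U_i$, and its extension by zero is smooth. In the preferred chart $\min(\delta_i,\delta_j)=\delta_i\leq\rho$, which gives the estimate.

Conversely, suppose that $f$ satisfies the estimates, and construct the $\chi_i$ from the regularized distances of Theorem \ref{thm-stein}. On the support of $\chi_i$, a factor $\theta(d_j/d_i)$ is locally constant unless $\delta_j\geq\rho/C$. So each derivative of $\chi_i$ is bounded by a power of $1/\rho$. Therefore all derivatives of $f_i=f\chi_i/\sum_j\chi_j$ in the chart $g_i$ are $O(\delta_i^k)$ for every $k$. Thus $f_i\circ g_i^{-1}\in\cS(g_i(U_i))$, and $f=\sum_if_i$. \qed

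\subsection{Corollary}\label{cor-tempered}
Let $\nu:M\to N$ be a diffeomorphism of moderate manifolds. Assume that $\rho(x)^k/C\leq\rho(\nu(x))\leq C\rho(x)^{1/k}$ for some $k$, and that each $\Lambda_r(\nu,x)$ is bounded by a power of $1/\rho(x)$. Then $\nu$ is a Schwartz equivalence.

\medskip

Proof: By Lemma \ref{lem-describe} and the chain rule, $\nu^*\cS(N)=\cS(M)$. Point evaluations are continuous, so $\nu^*$ and its inverse are continuous by the closed graph theorem. \qed

\subsection{Lemma}\label{lem-cont}
For a moderate manifold $M$ there is $k_0\geq1$ with the following property. Let $\tau>0$, $0<\kappa\leq1$ and $\delta_i(x)\geq4\tau$. Then every point within distance $\kappa\tau^{k_0}$ of $g_i(x)$ has the form $g_i(y)$, where
$$|\rho(y)-\rho(x)|\leq\kappa\tau\quad\text{and}\quad|q_j(y)-q_j(x)|\leq\kappa\ \text{ for all }j.$$
If $M$ has one chart, we may take $k_0=1$.

\medskip

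Proof: Let $k$ be the exponent in Definition \ref{def-moderate} for $r=1$, and put $k_0=k+1$. The segment between the two points lies in $g_i(\{\delta_i\geq3\tau\})$. On this segment $\max(\delta_j,\tau)$ is $\tau^{-k}$-Lipschitz, because it is continuous, and is locally $\tau^{-k}$-Lipschitz wherever it exceeds $\tau$. So it varies by at most $\kappa\tau$. The estimates follow, since on the segment $\rho=\max_j\max(\delta_j,\tau)\geq3\tau$ and $q_j=\max(\max(\delta_j,\tau)/\rho,1/2)$. \qed

\section{Polynomial cubulation of definable sets}\label{sec-cube}

A \emph{cubical complex in $[0,N]^n$} is a union of closed faces of the unit cubical grid of $[0,N]^n$. For given $N$ and $n$ there are finitely many of these. Put $c_n=8(2^n-1)$.

\subsection{Theorem (polynomial cubulation)}\label{thm-cube}
Let $(A_{a,1},\dots,A_{a,e})$ be a definable family of tuples of subsets of $[0,1]^n$. There are an integer $N$ and constants $C_r$ with the following property. For every $a$ and every $0<\eps\leq1$ there are a diffeomorphism $h$ of $\bR^n$ and cubical complexes $K_1,\dots,K_e$ in $[0,N]^n$ such that
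$$A_{a,l}\subset h(K_l)\subset(A_{a,l})^\eps\ \text{ for all }l,\qquad\Lambda_r(h)\leq C_r\eps^{-c_n}\ \text{ for all }r.$$

Proof: We use induction on $n$, the case $n=0$ being trivial. Write points as $(x,y)\in\bR^{n-1}\times\bR$, and drop $a$ from the notation. All constants below are independent of $a$ and $\eps$.

\emph{Step 1: Lipschitz graphs.} By cell decomposition and Theorem \ref{thm-KP}, each $A_l$ is a union of a bounded number of pieces of the form
$$\{x\in X,\ u(x)<y<v(x)\}\quad\text{or}\quad\{x\in X,\ y=u(x)=v(x)\}.$$
Here $u,v:X\to[0,1]$ are continuous, $u<v$ in the first case, and any $x,z\in X$ are joined in $X$ by a path of length at most $b|x-z|$. For each non-empty piece define, on all of $\bR^{n-1}$,
\begin{align*}
u^-(x)&=\min\Big(1,\ \inf_{z\in X}\big(u(z)+|x-z|/\eps\big)\Big),\\
v^+(x)&=\max\Big(0,\ \sup_{z\in X}\big(v(z)-|x-z|/\eps\big)\Big).
\end{align*}
For an empty piece put $u^-=v^+=0$. These functions are $\eps^{-1}$-Lipschitz with values in $[0,1]$, and $u^-\leq u\leq v\leq v^+$ on $X$. We claim that
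\begin{equation}\label{eq-segment}
\{x\}\times[u^-(x)-\eps,\ v^+(x)+\eps]\subset A_l^{(b+2)\eps}\qquad\text{for }x\in X.
\end{equation}
The points with $u(x)\leq y\leq v(x)$ lie in $\overline{A_l}$. If $u^-(x)<y<u(x)$, then there is $z\in X$ with $u(z)<y$ and $|x-z|<\eps$. On a path from $z$ to $x$ of length at most $b\eps$ there is a point $w$ with $u(w)=y$. So $(x,y)$ is within $b\eps$ of $(w,u(w))\in\overline{A_l}$. The case $v(x)<y<v^+(x)$ is symmetric, and \eqref{eq-segment} follows.

Arrange all the functions $u^--\eps$ and $v^++\eps$ pointwise in increasing order, obtaining $\zeta_0\leq\dots\leq\zeta_{N_0}$. We may assume that $N_0\geq1$. The $\zeta_j$ are $\eps^{-1}$-Lipschitz with values in $[-1,2]$. For $0\leq j<N_0$ let
$$B_{l,j}=\big\{x\in[0,1]^{n-1}:\ \{x\}\times[\zeta_j(x),\zeta_{j+1}(x)]\subset A_l^{(b+2)\eps}\big\}.$$
These sets form a definable family with parameters $(a,\eps)$.

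\emph{Step 2: the last coordinate.} Define $\phi(x,s)$ by $\phi(x,j)=\zeta_j(x)$, by linear interpolation in $s$ between consecutive integers, and with slope $1$ for $s\notin[0,N_0]$. It is $\eps^{-1}$-Lipschitz in $x$, and non-decreasing and $3$-Lipschitz in $s$. Convolve $\phi$ with a standard non-negative mollifier of radius $\eps^2/16$, and add $\eps s/(4N_0)$. The resulting smooth function $\tilde\phi$ satisfies
$$\partial_s\tilde\phi\geq\eps/(4N_0),\qquad|D^j\tilde\phi|\leq C_j\eps^{1-2j}\quad(j\geq1),$$
and $|\tilde\phi-\phi|\leq\eps/2$ for $0\leq s\leq N_0$. Hence $\Theta(x,s)=(x,\tilde\phi(x,s))$ is a diffeomorphism of $\bR^n$ with $|D\Theta^{-1}|\leq C\eps^{-2}$. By \eqref{eq-inv}, $\Lambda_r(\Theta)\leq C_r\eps^{-8}$.

\emph{Step 3: the other coordinates.} Apply the induction hypothesis to the sets $B_{l,j}$, with error $\eps^2$. We get a diffeomorphism $h'$ of $\bR^{n-1}$ and cubical complexes $K_{l,j}$ in a fixed cube, with $B_{l,j}\subset h'(K_{l,j})\subset B_{l,j}^{\eps^2}$. Put
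$$h(z,s)=\Theta(h'(z),s),\qquad K_l=\bigcup_jK_{l,j}\times[j,j+1].$$
By \eqref{eq-comp}, $\Lambda_r(h)\leq C_r\eps^{-8-2c_{n-1}}=C_r\eps^{-c_n}$.

Let $(x,y)\in A_l$. By \eqref{eq-segment} there are $p<q$ such that $\zeta_p(x)\leq y-\eps$, $\zeta_q(x)\geq y+\eps$, and $x\in B_{l,j}$ for $p\leq j<q$. Then $\tilde\phi(x,p)<y<\tilde\phi(x,q)$. So $y=\tilde\phi(x,s)$ for some $s\in[p,q]$, and $(x,y)\in h(K_l)$.

Conversely, a point of $h(K_l)$ has the form $(x,\tilde\phi(x,s))$, where $s\in[j,j+1]$ and $|x-x_0|<\eps^2$ for some $x_0\in B_{l,j}$. It is within $\eps^2+\eps+\eps/2$ of the point $(x_0,\phi(x_0,s))\in A_l^{(b+2)\eps}$. Thus $h(K_l)\subset A_l^{(b+5)\eps}$. Replacing $\eps$ by $\eps/(b+5)$ completes the proof. \qed

\medskip

The following corollary takes the place of \L ojasiewicz's inequality.

\subsection{Corollary}\label{cor-move}
Let $(A_a,B_a,F_a)$ be a definable family of triples of subsets of $[0,1]^n$. There are constants $C_r$ with the following property. Let $0<\eps\leq1$, and assume that some compactly supported diffeomorphism $\varphi$ of $\bR^n$ is the identity on $F_a^\eps$ and satisfies $\varphi(A_a^\eps)\cap B_a^\eps=\emptyset$. Then there is a diffeomorphism $\psi$ of $\bR^n$ that is the identity on $F_a$, with
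$$\psi(A_a)\cap B_a=\emptyset\qquad\text{and}\qquad\Lambda_r(\psi)\leq C_r\eps^{-2c_n}.$$

Proof: Take $N$ from Theorem \ref{thm-cube}. Call a triple $(K_1,K_2,K_3)$ of cubical complexes in $[0,N]^n$ \emph{solvable} if some compactly supported diffeomorphism is the identity on $K_3$ and moves $K_1$ off $K_2$. Fix one such diffeomorphism for each of the finitely many solvable triples.

Given $a$ and $\eps$, Theorem \ref{thm-cube} provides $h$ and a triple of complexes. This triple is solvable, as $h^{-1}\circ\varphi\circ h$ shows. If $\psi_0$ is the diffeomorphism fixed for it, then $\psi=h\circ\psi_0\circ h^{-1}$ has the required properties, by \eqref{eq-comp}. \qed

\section{Compressing a moderate manifold}\label{sec-compress}

We first construct a flow that compresses $M$, with no bounds on its derivatives. Given $\kappa>0$, we say that passing from $x\in M$ to $y\in M$ is a \emph{$\kappa$-step} if
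$$\rho(y)\geq\rho(x)/2\qquad\text{and}\qquad|q_j(y)-q_j(x)|\leq\kappa\ \text{ for all }j.$$
A \emph{core} of $M$ is a compact domain $D_0\subset M$ with smooth boundary $Y$, together with a diffeomorphism $M\setminus\Int D_0\cong Y\times[0,\infty)$.

\subsection{Lemma}\label{lem-flow}
Let $M$ be a non-compact definable manifold. Then $M$ has a core. Moreover, for any $\kappa,t_1>0$ there are $t_0>0$ and a smooth vector field $\xi$, whose flow is defined for all positive times, such that:
\begin{enumerate}
\item $\xi=0$ on $\{\rho\geq t_1\}$;
\item passing from a point to any point of its forward trajectory is a $\kappa$-step;
\item the flow carries any compact set into $\{\rho\geq t_0\}$ in finite time.
\end{enumerate}

Proof: By Theorem \ref{thm-approx} we may take the functions $\chi_i$ of \ref{cutoffs} to be definable and $C^1$. Using them to glue approximations in the charts, we find definable $C^1$ functions $\sigma$ and $\tilde q_j$ on $M$ with
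$$3/4\leq\sigma/\rho\leq3/2\qquad\text{and}\qquad|\tilde q_j-q_j|<\kappa/3.$$
The map $\iota=(\chi_i,\chi_ig_i,\tilde q_i)_{i=1}^m$ is a bounded definable $C^1$ immersion. Give $M$ the Riemannian metric induced by $\iota$.

We now follow \cite{Ku}. For small $t>0$ the set $\{\sigma=t\}$ is compact and non-empty. Let $\mu(t)$ be the minimum of $|\nabla\sigma|$ on it, and choose definably a point $\gamma(t)$ where the minimum is attained. On some interval $(0,a)$ the curve $\gamma$ is $C^1$ and the coordinates of $\iota\circ\gamma$ are monotone, so $\gamma$ has finite length. Since
$$1=(\sigma\circ\gamma)'(t)\leq\mu(t)\,|\gamma'(t)|,$$
the function $\mu$ is positive and $1/\mu$ is integrable on $(0,a)$. Decrease $a$ so that $a\leq3t_1/4$ and $\int_0^adt/\mu(t)<\kappa/6$.

Choose a smooth vector field $\xi$ that vanishes on $\{\sigma\geq a\}$, has no zeros on $\{\sigma\leq a/2\}$, and satisfies $d\sigma(\xi)\geq\frac12|\xi||\nabla\sigma|$. Then (1) holds. Along forward trajectories $\sigma$ does not decrease, so they stay in compact sets and $\rho$ drops at most by a factor of $2$. Their length is at most $2\int_0^adt/\mu(t)<\kappa/3$, which bounds the variation of each $\tilde q_j$. This gives (2). Property (3) holds with $t_0=a/3$.

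Finally, a sufficiently fine smooth $C^1$-approximation of $\sigma$ is a proper submersion over $(0,a/4]$. This gives a core. \qed

\subsection{Proposition}\label{prop-compress}
Let $M$ be a non-compact moderate manifold and let $K\subset M$ be compact. There are a compact set $K'\subset M$ and constants $c\in(0,1)$, $C_r$, $k_r$ with the following property. For every sufficiently small $t>0$ there is a diffeomorphism $P_t$ of $M$ such that:
\begin{enumerate}
\item $P_t$ is the identity on $K$ and on $\{\rho<ct\}$;
\item $P_t(\{\rho\geq t\})\subset K'$;
\item $\Lambda_r(P_t)\leq C_rt^{-k_r}$ for all $r$.
\end{enumerate}
If $M$ has one chart, we may take $k_r=2c_n$.

\medskip

Proof: Enlarging $K$, we may assume that $K=\{\rho\geq2t_1\}$. Put $\kappa=1/(20m)$, and take $\xi$ and $t_0$ from Lemma \ref{lem-flow}. Let $t\leq\min(t_0,t_1)$, and put
$$\tau=8^{-m-1}t,\qquad\eps=\kappa\tau^{k_0}.$$
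For $0\leq i\leq m$ and $p\geq0$ define
$$Z(i,p)=\{\rho\geq2^{-p}t_0\}\ \cup\ \{\rho\geq2^{-p}t,\ \ q_j\leq\tfrac45+p\kappa\text{ for all }j\leq i\}.$$
A $\kappa$-step leads from $Z(i,p)$ into $Z(i,p+1)$. We have $Z(0,0)=\{\rho\geq t\}$. Since $\max_jq_j=1$, we also have $Z(m,3m)=\{\rho\geq8^{-m}t_0\}$, and we take this set as $K'$.

Fix $1\leq i\leq m$ and put $p=3(i-1)$. We will construct a diffeomorphism $\psi_i$ of $M$ that satisfies (1) and (3) and maps $Z(i-1,p)$ into $Z(i,p+3)$. Then $P_t=\psi_m\circ\dots\circ\psi_1$ is as required.

Let $G=\{\delta_i\geq5\tau\}$ and $W=\{\delta_i>5\tau\}\setminus K$. Consider the sets
$$A=g_i(G\cap Z(i-1,p)),\qquad B=g_i(G\setminus Z(i,p+3)),\qquad F=[0,1]^n\setminus g_i(W),$$
which depend definably on $t$. We check the hypothesis of Corollary \ref{cor-move}. Let $\theta:M\to[0,1]$ be smooth, supported in $\{\delta_i>7\tau\}$ and equal to $1$ on $\{\delta_i\geq8\tau\}$. Choose $T$ such that the time $T$ flow of $\xi$ maps $\{\rho\geq\tau\}$ into $\{\rho\geq t_0\}$. Let $\varphi$ be the time $T$ flow of $\theta\xi$. We identify $U_i$ with its image under $g_i$, and regard $\varphi$ as a compactly supported diffeomorphism of $\bR^n$.

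A point moved by $\varphi$ satisfies $\delta_i>7\tau$ and $\rho<t_1$. By Lemma \ref{lem-cont} its $\eps$-neighborhood lies in $W$. So $\varphi$ is the identity on $F^\eps$.

Next, let $x\in A$, $|x'-x|<\eps$ and $y'=\varphi(x')$, and let $y\in G$ satisfy $|y-y'|<\eps$. By Lemmas \ref{lem-cont} and \ref{lem-flow}, each of the passages $x\to x'\to y'\to y$ is a $\kappa$-step. In particular $x'\in Z(i-1,p+1)$. There are two cases.
\begin{itemize}
\item If $q_i(x')\leq4/5$, then $x'\in Z(i,p+1)$, and so $y\in Z(i,p+3)$.
\item If $q_i(x')>4/5$, then on the forward $\xi$-trajectory of $x'$ we have $q_i>1/2$ and $\rho\geq2^{-p-2}t$. Hence $\delta_i\geq2^{-p-3}t\geq8\tau$, and $\theta=1$ on this trajectory. So $\rho(y')\geq t_0$, and again $y\in Z(i,p+3)$.
\end{itemize}
In both cases $y\notin B$. Thus $\varphi(A^\eps)\cap B^\eps=\emptyset$.

Corollary \ref{cor-move} now gives a diffeomorphism $\psi$ of $\bR^n$. It is the identity on $F$, which contains the boundary of the cube, so it preserves the cube and hence preserves $W$. Restrict it to $U_i$ and extend it by the identity. This is a diffeomorphism $\psi_i$ of $M$, supported in $G$ and equal to the identity on $K$. So (1) holds with $c=8^{-m-1}$.

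By construction $\psi_i$ maps $G\cap Z(i-1,p)$ into $Z(i,p+3)$. A point of $Z(i-1,p)\setminus G$ is fixed and has $\delta_i<5\tau<\rho/2$, so $q_i=1/2$ there and the point already lies in $Z(i,p)$. Finally, $\Lambda_r(\psi)\leq C_r\eps^{-2c_n}$, and on $G$ the passage from $g_i$ to the preferred charts costs a power of $1/\tau$. This gives (3). With one chart there is no such cost, and $k_0=1$. \qed

\section{The Schwartz space depends only on the smooth manifold}\label{sec-main}

Given a core of $M$, we write $(y,s)$ for the points of $Y\times[0,\infty)$, and put $D_L=D_0\cup(Y\times[0,L])$. On $D_L$ we let $\beta=L-s$ on the collar and $\beta=L$ on $D_0$.

\subsection{Proposition (polynomial engulfing)}\label{prop-engulf}
Let $M$ be a non-compact moderate manifold with an arbitrary core. For every sufficiently large $L$ there is a diffeomorphism $E:\Int D_L\to M$, equal to the identity on $D_1$, such that
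$$\beta(x)^\ell/C\leq\rho(E(x))\leq C\beta(x)^{1/\ell}\qquad\text{and}\qquad\Lambda_r(E,x)\leq C_r\beta(x)^{-\ell_r}$$
for some exponents $\ell,\ell_r$. If $M$ has one chart, all these exponents may be taken equal to a number that depends only on $n$.

\medskip

Proof: Apply Proposition \ref{prop-compress} to $K=D_1$. Let $L\geq2$ be such that $K'\subset D_L$, and write $D=D_L$.

\emph{Step 1: compressions along the collar.} Fix a smooth function $w:[0,L]\to[0,1]$ with $w'>0$, $w(s)\leq s$, and $w(s)=s$ near $0$. For $0<\eta\leq1$ let $\theta_\eta$ be a smooth non-decreasing function, equal to $0$ for $s\leq L-\eta$ and to $1$ for $s\geq L-\eta/2$, whose $j$-th derivative is $O(\eta^{-j})$. The derivative of $w_\eta(s)=(1-\theta_\eta(s))w(s)+\theta_\eta(s)s$ is bounded below by a positive constant. So $(y,s)\mapsto(y,w_\eta(s))$ extends by the identity to a diffeomorphism $R_\eta$ of $M$ supported in $D$. Using \eqref{eq-inv} and the compactness of $D$, we get
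$$R_\eta(D_{L-\eta})\subset D_1,\qquad\Lambda_r(R_\eta)\leq C_r\eta^{-4}.$$

\emph{Step 2: the induction.} Choose $t_0$ so small that $P_t$ exists for $t\leq t_0$, that $D\subset\{\rho\geq t_0\}$, and that $t_0^{11}\leq c$. Put $t_{p+1}=t_p^{12}$. We construct diffeomorphisms $E_p$ of $M$ such that
\begin{equation}\label{eq-ind}
E_p=\mathrm{Id}\ \text{ on }D_1\cup\{\rho<ct_p\},\qquad\{\rho\geq t_p\}\subset E_p(D).
\end{equation}
These conditions imply that
\begin{equation}\label{eq-between}
K'\subset E_p(D)\subset\{\rho\geq ct_p\}\subset\{\rho\geq t_{p+1}\}.
\end{equation}
Start with $E_0=P_{t_0}^{-1}$. Given $E_0,\dots,E_p$, put
$$\lambda_{p,r}=\max_{l\leq p}\log\Lambda_r(E_l),\qquad\eta_p=c'\,t_p^{k_0}e^{-\lambda_{p,1}},\qquad\Omega_p=D_{L-\eta_p},$$
where $c'\in(0,1)$ is a small constant independent of $p$. The numbers $\eta_p$ decrease to zero.

The curves $s\mapsto E_p(y,s)$, $0\leq s\leq L$, lie in $\{\rho\geq ct_p\}$ and have speed at most $C\Lambda_1(E_p)$ in the preferred charts. By Lemma \ref{lem-cont}, $\rho$ varies along them at rate at most $C\Lambda_1(E_p)t_p^{1-k_0}$. At $s=L$ we have $\rho\leq t_p$, by \eqref{eq-ind}. So for small $c'$ we have $\rho<2t_p$ on $E_p(D\setminus\Omega_p)$, and therefore
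\begin{equation}\label{eq-exhaust}
\{\rho\geq2t_p\}\subset E_p(\Omega_p).
\end{equation}

Write $R=R_{\eta_p}$, $P=P_{t_{p+1}}$ and $S=E_pRE_p^{-1}$, and define
$$E_{p+1}=S^{-1}P^{-1}SE_p=E_pR^{-1}E_p^{-1}P^{-1}E_pR.$$
If $x\in\Omega_p$, then $R(x)\in D_1$ is fixed by both $E_p$ and $P$. Hence
\begin{equation}\label{eq-agree}
E_{p+1}=E_p\quad\text{on }\Omega_p.
\end{equation}
The map $S$ is supported in $E_p(D)$. By \eqref{eq-between} it preserves both $E_p(D)$ and $\{\rho\geq t_{p+1}\}$, and
$$E_{p+1}(D)=S^{-1}P^{-1}(E_p(D))\supset S^{-1}P^{-1}(K')\supset\{\rho\geq t_{p+1}\}.$$
All of $S$, $P$ and $E_p$ are the identity on $\{\rho<ct_{p+1}\}$, and $D_1\subset\Omega_p$. Thus \eqref{eq-ind} holds for $p+1$.

\emph{Step 3: the estimates.} Put $T_p=\log(1/t_p)=12^pT_0$. The formula for $E_{p+1}$ contains $E_p^{\pm1}$ three times and $R^{\pm1}$ twice. By \eqref{eq-comp}, and since $\lambda_{p,1}\leq\lambda_{p,r}$,
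\begin{align*}
\lambda_{p+1,r}&\leq3\lambda_{p,r}+8\log(1/\eta_p)+k_rT_{p+1}+C_r\\
&\leq11\lambda_{p,r}+(k_0+k_r)T_{p+1}+C_r,
\end{align*}
with constants independent of $p$. Hence $\lambda_{p,r}\leq C_r11^p+12(k_0+k_r)T_p$. As $11^p=o(T_p)$, we obtain
\begin{equation}\label{eq-final}
\Lambda_r(E_p)\leq e^{\lambda_{p,r}}\leq C_r\,t_p^{-12(k_0+k_r)-1}.
\end{equation}
In particular $t_p^{13k_0+12k_1+1}/C\leq\eta_p\leq t_p$.

\emph{Step 4: the limit.} The sets $\Omega_p$ exhaust $\Int D$. By \eqref{eq-agree} there is a smooth open embedding $E:\Int D\to M$ that equals $E_p$ on $\Omega_p$. It is onto by \eqref{eq-exhaust}. Let $x\in\Omega_{p+1}\setminus\Omega_p$. Then $E=E_{p+2}$ near $x$, and by \eqref{eq-between} and \eqref{eq-exhaust},
$$\eta_{p+1}\leq\beta(x)\leq\eta_p,\qquad t_{p+2}\leq\rho(E(x))\leq2t_p.$$
Up to constants, all four bounds lie between two fixed positive powers of $t_p$. Together with \eqref{eq-final}, this gives the required estimates. On the compact set $\Omega_0$ they are trivial. The exponents depend only on $k_0$, $k_1$ and $k_r$, which proves the last assertion. \qed

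\subsection{Theorem}\label{thm-main}
Let $M$ and $N$ be moderate manifolds, possibly definable in different o-minimal structures. Let $f:M\to N$ be a diffeomorphism and let $K\subset M$ be compact. Then there is a Schwartz equivalence $\nu:M\to N$ that is isotopic to $f$ and equal to $f$ on $K$.

\medskip

Proof: If $M$ is compact, then all smooth functions are Schwartz by Lemma \ref{lem-describe}, and we take $\nu=f$. Otherwise, choose a core of $M$ with $K\subset D_0$ (Lemma \ref{lem-flow}), and transport it to $N$ by $f$. For large $L$, Proposition \ref{prop-engulf} gives diffeomorphisms $E:\Int D_L\to M$ and $E':\Int f(D_L)\to N$. Put
$$\nu=E'\circ f\circ E^{-1}.$$
The map $f$ preserves $\beta$, and each $\Lambda_r(f,\cdot)$ is bounded on the compact set $D_L$. By Proposition \ref{prop-engulf} and \eqref{eq-comp}, $\nu$ satisfies the hypotheses of Corollary \ref{cor-tempered}. So it is a Schwartz equivalence, and it equals $f$ on $D_1$.

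It remains to construct the isotopy. Take a smooth vector field $a(s)\partial_s$ on $D_L$ that vanishes on $D_0$ and on $\partial D_L$, with $a>0$ on $(0,L)$. Transport its flow by $E$ to a flow $\Phi_u$ on $M$. As $u\to\infty$, the sets $\Phi_u(D_1)$ increase and eventually contain any compact set. So if $h$ is a diffeomorphism of $M$ that is the identity on $D_1$, then
\begin{equation}\label{eq-alexander}
h_u=\Phi_u\circ h\circ\Phi_{-u}\quad(0\leq u<\infty),\qquad h_\infty=\mathrm{Id},
\end{equation}
is an isotopy from $h$ to the identity. Apply this to $h=f^{-1}\circ\nu$. \qed

\medskip

Theorem \ref{thm-intro} is the case of one chart. For a bounded open set, $\rho$ is comparable to the distance to the boundary, and the chart and its inverse have bounded derivatives. So the estimates in Theorem \ref{thm-intro} follow from the last assertion of Proposition \ref{prop-engulf}.

\subsection{Corollary}\label{cor-algebraic}
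Every definable manifold $M$ admits a diffeomorphism $f$ onto a non-singular real algebraic set $X$. The subspace $f^*\cS(X)\subset C^\infty(M)$ is independent of $X$ and $f$, up to a diffeomorphism of $M$ that is isotopic to the identity. If $M$ is moderate, then $f$ may be chosen such that $f^*\cS(X)=\cS(M)$.

\medskip

Proof: By Lemma \ref{lem-flow}, $M$ is the interior of a compact manifold with possibly empty boundary. Every such manifold is diffeomorphic to a non-singular real algebraic set \cite{AK}. Such sets are moderate by Example \ref{examples}(2), so the rest follows from Theorem \ref{thm-main}. \qed

\subsection{Corollary}\label{cor-groups}
Let $M$ be moderate, and let $G\subset\mathrm{Diff}(M)$ be the group of its Schwartz equivalences. Give both groups the compact-open $C^\infty$ topology. Then the inclusion is a weak homotopy equivalence.

\medskip

Proof: We may assume that $M$ is not compact, and use the notation of the proof of Theorem \ref{thm-main}. By that theorem, the restriction maps from $G$ and from $\mathrm{Diff}(M)$ to the space of embeddings of $D_1$ in $M$ have the same image. Both are fiber bundles over this image, because the local sections given by isotopy extension \cite{Pa} consist of compactly supported diffeomorphisms, and these lie in $G$. The fibers are the subgroups that fix $D_1$ pointwise.

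Each $\Phi_u$ comes from a diffeomorphism of the compact manifold $D_L$, so $\Phi_u\in G$ by Proposition \ref{prop-engulf} and Corollary \ref{cor-tempered}. Hence \eqref{eq-alexander} contracts both fibers. \qed

\section{The non-o-minimal case}\label{sec-sharp}

Theorem \ref{thm-intro} does not need polynomial boundedness. We now show that it does need o-minimality. The \emph{open core} of a structure is the structure generated by its definable open sets, in all dimensions. We use two results from model theory.

\subsection{Theorem (Miller and Speissegger, \cite{MS})}\label{thm-MS}
If every open subset of $\bR$ definable in an expansion of the real field has finitely many connected components, then the open core of this expansion is o-minimal.

\subsection{Theorem (Hieronymi, \cite{Hi})}\label{thm-Hi}
If an expansion of the real field defines a closed discrete set $D\subset\bR$ and a function $D^k\to\bR$ with somewhere dense image, then it defines $\bZ$.

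\subsection{Theorem}\label{thm-sharp}
For an expansion $\mathcal R$ of the real field the following are equivalent:
\begin{enumerate}
\item the open core of $\mathcal R$ is o-minimal;
\item for every $n$, diffeomorphic definable open subsets of $\bR^n$ are Schwartz equivalent;
\item diffeomorphic bounded definable open subsets of $\bR^2$ are Schwartz equivalent.
\end{enumerate}

Proof: Theorem \ref{thm-intro} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Assume that (1) fails. As in the one dimensional example of \cite{PS}, we will distinguish two sets by the sizes of their components.

By Theorem \ref{thm-MS} there is a definable open subset of $\bR$ with infinitely many components, and we may take it bounded. The lengths of its components form a definable set $\{a_1>a_2>\dots\}$ with $a_j\to0$.

We claim that there are $\lambda\in(0,1)$ and an infinite definable set $\{b_1>b_2>\dots\}$ of positive numbers with $b_{j+1}\leq\lambda b_j$. If for some $\lambda<1$ we have $a_{j+1}\leq\lambda a_j$ infinitely often, take the set of all such $a_j$. Otherwise $a_{j+1}/a_j\to1$, and so the quotients of elements of the closed discrete set $\{1/a_j\}$ are dense in $\bR_{>0}$. By Theorem \ref{thm-Hi}, $\bZ$ is definable, and hence so is $\{2^{-j}:j\geq1\}$. This proves the claim.

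Put $J=\bigcup_j(\lambda b_j,b_j)$, $U=J\times(0,1)$ and $V=J\times J$. Both $U$ and $V$ are disjoint unions of countably many open rectangles, so they are diffeomorphic. Let $N(t)$ be the number of components of $J$ of length at least $2t$. As $t\to0$ we have $N(t)\to\infty$ and $N(t)=O(\log(1/t))$. For $t\leq1/2$, the number of components that contain a point at distance at least $t$ from the boundary is $N(t)$ for $U$, and $N(t)^2$ for $V$.

Suppose that $\nu:U\to V$ is a Schwartz equivalence, and let $d$ be the regularized distance on $U$. Multiplication by $1/d$ preserves $\cS(U)$, so multiplication by $1/(d\circ\nu^{-1})$ preserves $\cS(V)$. By \cite[Proposition 3.8]{Sha} such a multiplier is tempered, so it is at most $C\dist(\cdot,\partial V)^{-k}$ for some $k$. Thus, for small $t$, $\dist(\nu(x),\partial V)\geq t$ implies $\dist(x,\partial U)\geq t^{k+1}$. Therefore $N(t)^2\leq N(t^{k+1})$. Fix a small $t$ with $N(t)\geq2$. Iterating $p$ times gives $2^{2^p}\leq C(k+1)^p$ for every $p$, which is impossible. So (3) fails. \qed

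\appendix

\section{Shaviv's conjectures on definable diffeomorphisms}\label{app}

Conjecture B.1 of \cite{Sha} states that diffeomorphic open semi-algebraic subsets of $\bR^n$ are Nash diffeomorphic. Conjecture B.2 is the analogous statement in an arbitrary o-minimal structure. Shiota \cite{Shi} showed that affine Nash manifolds are classified by their compactifications, and that diffeomorphic ones need not be Nash diffeomorphic. Here we realize this phenomenon by open subsets of $\bR^n$, for all o-minimal structures at once.

Call a compact domain $W\subset\bR^n$ \emph{polynomial} if it is the part of $\{p\geq0\}$ inside a ball, where $p$ is a polynomial that is negative on the boundary sphere and has $0$ as a regular value in the ball. By $C^1$-approximation of a defining function, every compact domain in $\bR^n$ with smooth boundary is diffeomorphic to a polynomial one. The following lemma is a standard argument (cf.\ \cite{Du}).

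\subsection{Lemma}\label{lem-durfee}
If the interiors of two polynomial domains $W,W'$ are definably diffeomorphic in some o-minimal structure, then $W$ and $W'$ are diffeomorphic.

\medskip

Proof: Let $p,p'$ be the defining polynomials and let $\varphi$ be the definable diffeomorphism. The functions $u=p$ and $v=p'\circ\varphi$ are positive on $\Int W$ and tend to $0$ at its boundary. Let $Z$ be the definable set where $0$ lies on the segment between $\nabla u$ and $\nabla v$. Along a definable curve that tends to $\partial W$, both $u$ and $v$ eventually have negative derivative, so the curve leaves $Z$. By curve selection, $Z$ is relatively compact in $\Int W$.

Outside $Z$ there is a smooth vector field along which both $u$ and $v$ have negative derivative. For $0<\eps'\ll\eps\ll1$ its flow shows that $\{v\geq\eps'\}$ is obtained from $\{u\geq\eps\}$ by adding a collar. These two domains are diffeomorphic to $W'$ and to $W$, respectively. \qed

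\subsection{Theorem (Stallings \cite{Sta}; see also {\cite[Section 3]{HJ}})}\label{thm-stallings}
Let $W$ be a smooth $h$-cobordism between closed manifolds $Y$ and $Y'$, with $\dim W\geq5$. Then $W\setminus Y'$ is diffeomorphic to $Y\times[0,1)$.

\subsection{Theorem}\label{thm-counter}
For every $n\geq5$ there are bounded open semi-algebraic sets $U,V\subset\bR^n$ that are diffeomorphic, and hence Schwartz equivalent, such that no diffeomorphism $U\to V$ is definable in an o-minimal structure.

\medskip

Proof: Let $\pi=\langle g\mid g^5\rangle$. The element $u=g+g^{-1}-1$ is a unit of $\bZ[\pi]$, with inverse $g^2+g^{-2}-1$, and it is non-trivial in the Whitehead group of $\pi$ \cite{Mi}. Let $X_0$ be the presentation complex of $\pi$, and let $X=X_0\vee S^2$. Let $e:X\to X$ be the identity on $X_0$, and let it send $S^2$ to the class $u\cdot[S^2]\in\pi_2(X)$. Then $e$ is a homotopy equivalence with non-zero Whitehead torsion.

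As $n\geq5$, the $2$-complex $X$ embeds piecewise linearly in $\bR^n$. Let $H$ be a smooth regular neighborhood of it. By general position, $e$ is homotopic in $H$ to an embedding of $X$ in $\Int H$. Let $H'\subset\Int H$ be a smooth regular neighborhood of the image. The inclusion $H'\subset H$ is then a homotopy equivalence with non-zero torsion.

Put $W=H\setminus\Int H'$ and $Y=\partial H'$. The spines of $H$ and $H'$ have codimension at least $3$, so the inclusions of $Y$, $\partial H$ and $W$ in $H$ induce isomorphisms of fundamental groups. By excision and duality, $W$ is an $h$-cobordism, and the torsion of $(W,Y)$ equals that of $(H,H')$. So $W$ is not diffeomorphic to $Y\times[0,1]$. On the other hand, their interiors are diffeomorphic by Theorem \ref{thm-stallings}.

Both are compact domains in $\bR^n$, if we realize $Y\times[0,1]$ as a tubular neighborhood of $Y$. Replace them by polynomial domains, and let $U$ and $V$ be the interiors. Lemma \ref{lem-durfee} completes the proof. \qed

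\subsection{Remarks on low dimensions}
\begin{enumerate}
\item Conjecture B.1 holds for $n\leq3$. For $n\leq2$ this is noted in \cite{Sha}. Compact $3$-manifolds with homeomorphic interiors are homeomorphic \cite{Ed}, and hence diffeomorphic, so the case $n=3$ follows from Shiota's classification.
\item We do not decide Conjecture B.1 for $n=4$, where it would imply the smooth Schoenflies conjecture. Indeed, the compact domain bounded by a smooth $3$-sphere in $\bR^4$ has interior diffeomorphic to $\bR^4$ \cite{Ma}. By Conjecture B.1 and Lemma \ref{lem-durfee} it would be diffeomorphic to a ball.
\item We also leave Conjecture B.2 open for $2\leq n\leq4$. Theorem \ref{thm-intro} holds in these dimensions regardless.
\end{enumerate}

\end{document}
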